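\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=2em}
\setlist[itemize]{leftmargin=1.8em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\dlt}{\delta}
\newcommand{\kpp}{\kappa}
\newcommand{\omg}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfG}{\mathbf G}

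\begin{document}

\title{A short proof of stability for multiple Lamb dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B47, 35Q35, 35B40}
\keywords{vortex stability, Lamb dipole, variational principle, commutator estimate, multi-soliton stability}

\begin{abstract}
Abe, Jeong, and Yao proved that a sum of widely separated Lamb dipoles, with the faster ones in front, is stable among nonnegative vorticities on the half-plane. We give a short Eulerian proof of their theorem, which also removes their assumption on the measure of the support. The solution is divided by smooth cutoffs that widen linearly in time. One elementary commutator estimate then controls the nonlocal exchange of both impulse and energy, and replaces the Lagrangian analysis of filaments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider \textbf{nonnegative} solutions of the incompressible Euler equation on the half-plane $\bbR^2_+=\{x=(x_1,x_2): x_2\ge0\}$,
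\begin{equation}\label{eq:Euler}
\rd_t\omg+u\cdot\nb\omg=0,\qquad u=\nb^\perp\Delta^{-1}\omg .
\end{equation}
Here $\nb^\perp=(-\rd_2,\rd_1)$, and the Laplacian is inverted with the Dirichlet condition. An initial vorticity $\omg_0\in L^1\cap L^\infty$ determines a unique global solution \cite{Y}. This solution conserves the \emph{enstrophy}, the \emph{impulse}, and the \emph{kinetic energy}, which are respectively
\[
\nrm{\omg}_{L^2}^2,\qquad \nrm{\omg}_{L^1_*}:=\int_{\bbR^2_+}x_2|\omg|\,dx,\qquad E[\omg]:=-\frac12\int_{\bbR^2_+}\omg\,\Delta^{-1}\omg\,dx .
\]
The norm of an intersection of spaces will always be the sum of the norms.

\subsection{Lamb dipoles and the main result}

Let $J_m$ denote the Bessel functions of the first kind, let $c_L$ be the first positive zero of $J_1$, and put $C_L:=1/(\sqrt\pi c_L)$. For $\kpp,\mu>0$, the \emph{Lamb dipole} is given in polar coordinates by
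\begin{equation}\label{eq:Lamb}
\omg_{Lamb}^{\kpp,\mu}(x):=-\frac{2c_LV}{RJ_0(c_L)}\,J_1\Big(\frac{c_Lr}{R}\Big)\mathbf 1_{\{r\le R\}}\sin\theta,\qquad V:=C_L\kpp,\quad R:=\Big(\frac{\mu}{\pi V}\Big)^{1/2}.
\end{equation}
It is nonnegative, Lipschitz, and even in $x_1$. Its enstrophy is $\kpp^2$, its impulse is $\mu$, its energy is $C_L\kpp\mu$, and $\omg_{Lamb}^{\kpp,\mu}(x-Vt\bfe_1)$ solves \eqref{eq:Euler}; see \cite{AC,ACJ}.

Given $\bar\kpp_i,\bar\mu_i>0$ for $1\le i\le N$, we write
\[
\bar V_i:=C_L\bar\kpp_i,\qquad \Lambda_i^{p}:=\omg_{Lamb}^{\bar\kpp_i,\bar\mu_i}(\cdot-p\bfe_1)\quad(p\in\bbR),\qquad W_{\bfp}:=\sum_{i=1}^N\Lambda_i^{p_i}\quad(\bfp\in\bbR^N).
\]
Our purpose is to give a simple proof of the main theorem of Abe--Jeong--Yao \cite[Theorem A]{AJY}, in the following slightly stronger form.

\begin{mainthm}[Stability of $N$ Lamb dipoles]\label{thm:A}
Let $M>0$, $N\ge1$, $\bar\kpp_1>\dots>\bar\kpp_N>0$, and $\bar\mu_1,\dots,\bar\mu_N>0$. There are $\eps_0,C>0$, depending only on these parameters, such that for every $0<\eps<\eps_0$ one can find $\dlt_0,D_0>0$, depending also on $\eps$, with the following property. Suppose that $\bar\bfp\in\bbR^N$ satisfies $\bar p_i>\bar p_{i+1}+D_0$ for $1\le i\le N-1$, and that
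\begin{equation}\label{eq:data}
\omg_0\ge0,\qquad \nrm{\omg_0-W_{\bar\bfp}}_{L^2\cap L^1_*}\le\dlt_0,\qquad \nrm{\omg_0}_{L^1\cap L^\infty}\le M .
\end{equation}
Then for every $t\ge0$ there is $\bfp(t)\in\bbR^N$ such that the solution of \eqref{eq:Euler} satisfies
\begin{equation}\label{eq:close}
\nrm{\omg(t)-W_{\bfp(t)}}_{L^2\cap L^1_*}\le\eps
\end{equation}
and
\begin{equation}\label{eq:shift}
|p_i(t)-\bar p_i-\bar V_it|\le C\eps^{1/2}(1+t),\qquad 1\le i\le N .
\end{equation}
\end{mainthm}

\begin{remark}
We comment on the statement and on what is used to prove it.
\begin{itemize}
\item The statement in \cite{AJY} also assumes $|\supp\omg_0|\le M$. That hypothesis serves there to convert $L^2$ smallness of various parts of the solution into $L^1$ smallness, a step we do not need.
\item Besides Yudovich theory, the only theorem we quote is the variational characterization of a \emph{single} dipole by Abe--Choi \cite{AC}, stated as Theorem \ref{thm:AC} below. It involves no dynamics, and the proof in \cite{AJY} takes it as given too. No lemma of \cite{AJY} is used.
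\item The paper \cite{AJY} has a second result, Theorem B, on separating one dipole from slower vorticity. We do not discuss it here.
\end{itemize}
\end{remark}

\subsection{Overall strategy and difficulties}\label{subsec:strategy}

\subsubsection{The original argument}
Following \cite{AJY}, we cut the solution into $N$ pieces and show that each piece nearly keeps its enstrophy, impulse, and energy. The variational principle then places each piece near a Lamb dipole. Two effects stand in the way. A dipole sheds filaments, which carry these quantities to the piece behind it. Also, the pieces exchange impulse and energy through the nonlocal Biot--Savart law. Both effects have to be small after integration over all $t\ge0$.

In \cite{AJY} the cuts are sharp, so the nonlocal exchange involves a singular interaction between vorticity on the two sides of a cut. Most of the work there goes into this interaction. The pieces are decomposed again in two ways, one Eulerian and one Lagrangian, and the resulting parts are shown to be small \cite[\S\S3.4, 4.3--4.5]{AJY}. Their interactions are then integrated along particle trajectories, by one argument for the impulse and another for the energy \cite[\S\S5.3--5.4]{AJY}.

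\subsubsection{Smooth cutoffs and a commutator}
We use instead a smooth cutoff $\chi(t,x_1)$ whose transition has width $\ell\simeq D_0+t$. The nonlocal terms in the impulse and the energy of $\chi\omg$ vanish when $\chi$ is constant, and consequently both are bounded by the same quantity,
\[
\iint|\chi(t,x_1)-\chi(t,y_1)|\,\frac{y_2}{|x-y|^2}\,\omg(t,x)\omg(t,y)\,dxdy .
\]
Expand $\chi$ at $y$, the point that carries the weight $y_2$. The remainder cancels the singularity and contributes $O(\ell^{-2})$, which is integrable in time. The first order term contains $|\rd_1\chi|\,y_2\omg$, which is comparable to the density of impulse flowing through the transition region, and its coefficient is small there. Hence the nonlocal exchange is at most a small fraction of the impulse flux, up to an integrable error.

It remains to bound this flux. Let $B$ be the impulse that has flowed out of the first piece, and let $\mu_1,E_1$ be the impulse and energy of that piece. Its enstrophy can only decrease. So, for a small $\vartheta>0$ and up to errors $O(\dlt_0+D_0^{-1})$, the sharp energy inequality gives
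\[
\bar V_1\bar\mu_1-\vartheta B\le E_1\le\bar V_1\mu_1\le\bar V_1\big(\bar\mu_1-(1-\vartheta)B\big).
\]
This forces $B=O(\dlt_0+D_0^{-1})$, and we can move on to the second piece.

The argument needs no further decomposition, no estimate along individual trajectories, and no bound on the interaction energy. One bootstrap assumption replaces the $3N-2$ of \cite{AJY}. The shift estimate \eqref{eq:shift} comes from differentiating one explicit moment, so we do not have to construct a differentiable center either.

\subsection{Related works}

The variational description of the Lamb dipole goes back to Burton \cite{Bu96,Bu05}. Orbital stability was proved by Abe--Choi \cite{AC}, extended to infinite mass in \cite{ACJ}, and made quantitative by Li--Song--Zhou \cite{LSZ}. Symmetric pairs of dipoles are treated by Choi--Jeong--Yao \cite{CJY} when they move apart and by Min \cite{Min} when they approach each other. Abe--Choi--Jeong--Qin \cite{ACJQ} developed the Lagrangian method of \cite{AJY} further to remove the sign condition for one dipole. Our argument relies on the sign condition.

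Several of our ideas are borrowed. From \cite{AJY} we take the use of the sharp energy inequality on each piece, from front to back, and the observation that a filament carries much less energy than impulse. Almost monotone quantities built from smooth moving cutoffs are the basis of the work of Martel--Merle--Tsai \cite{MMT02} on gKdV solitons. Cutoffs that widen in time appear in \cite{MMT06,GTT}, and commutator estimates adapt the method to the nonlocal Benjamin--Ono equation in \cite{GTT,KM}. Symmetrizing the Biot--Savart kernel against a smooth cutoff is standard in the study of vorticity confinement \cite{ISG,ILL}. First moments were used to locate a perturbed Lamb dipole in \cite{CJ,JYZ}. What we add is Proposition \ref{prop:balance}, which bounds both nonlocal exchanges by the impulse flux, and the absorption of that flux in Proposition \ref{prop:pieces}.

\subsection{Organization of the paper}
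The kernel estimates and the variational principle are in \S\ref{sec:prelim}. In \S\ref{sec:decomp} we define the pieces and state the bootstrap assumption. Under this assumption, we prove \eqref{eq:close} in \S\ref{sec:conseq}. In \S\ref{sec:closing} we prove \eqref{eq:shift} and close the bootstrap.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Spatial integrals and norms are over $\bbR^2_+$, and $u_1,u_2$ are the components of $u$. With $\bar y:=(y_1,-y_2)$, we set
\[
\bfG(x,y):=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|},\qquad \psi[f](x):=\Delta^{-1}f(x)=-\int\bfG(x,y)f(y)\,dy,\qquad u[f]:=\nb^\perp\psi[f].
\]
Thus $E[f]=\frac12\iint\bfG(x,y)f(x)f(y)\,dxdy$. Under the exchange of $x$ and $y$, the kernel $\bfG$ is symmetric and $\rd_{x_1}\bfG$ is antisymmetric.

We use the following standard facts about the solution of \eqref{eq:Euler} with $0\le\omg_0\in L^1\cap L^\infty\cap L^1_*$; see \cite{Y,MB,ILL}. It belongs to $C([0,\infty);L^2)$, and its velocity is bounded and continuous. The flow maps $\Phi(t,\cdot)$ are area preserving homeomorphisms, and $\omg(t,\Phi(t,x))=\omg_0(x)$. The sign, the $L^p$ norms, and the impulse are conserved. We write $D_t:=\rd_t+u\cdot\nb$.

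\subsection{Bounds for stream function, velocity, and energy}
All three are controlled by the potential
\[
U[f](x):=\frac1\pi\int\frac{|f(y)|}{|x-y|}\,dy .
\]

\begin{lemma}\label{lem:kernel}
For distinct $x,y\in\bbR^2_+$,
\begin{equation}\label{eq:kernel}
0\le\bfG(x,y)\le\frac{x_2}{\pi|x-y|},\qquad |\nb_x\bfG(x,y)|\le\frac1\pi\min\Big\{\frac1{|x-y|},\frac{y_2}{|x-y|^2}\Big\}.
\end{equation}
For $f,h\in L^1\cap L^\infty\cap L^1_*$, with an absolute constant $C$,
\begin{equation}\label{eq:U}
|u[f]|\le U[f],\qquad|\psi[f]|\le x_2U[f],\qquad\nrm{U[f]}_{L^\infty}\le C\nrm{f}_{L^1\cap L^\infty}^{1/2}\nrm{f}_{L^2}^{1/2},
\end{equation}
\begin{equation}\label{eq:E-diff}
|E[f]-E[h]|\le C\nrm{f+h}_{L^1\cap L^\infty}\nrm{f-h}_{L^1_*}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\bfG$ follow from $|x-y|\le|x-\bar y|\le|x-y|+2x_2$ and $\log(1+z)\le z$. Next,
\[
|\nb_x\bfG(x,y)|=\frac1{2\pi}\left|\frac{x-\bar y}{|x-\bar y|^2}-\frac{x-y}{|x-y|^2}\right|=\frac{y_2}{\pi|x-y||x-\bar y|},
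\]
and $|x-\bar y|\ge\max\{y_2,|x-y|\}$. This proves \eqref{eq:kernel}, and with it the first two bounds in \eqref{eq:U}. For the third, split the integral at $|x-y|=1$ and apply H\"older's inequality:
\[
U[f]\le C\big(\nrm f_{L^4}+\nrm f_{L^{4/3}}\big)\le C\big(\nrm f_{L^\infty}^{1/2}+\nrm f_{L^1}^{1/2}\big)\nrm f_{L^2}^{1/2}.
\]
Finally, \eqref{eq:E-diff} follows from \eqref{eq:U} and $E[f]-E[h]=-\frac12\int\psi[f+h](f-h)\,dx$.
\end{proof}

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $0\le f\in L^1\cap L^\infty\cap L^1_*$, and let $\chi\in C^2(\bbR)$ have bounded derivatives. Then
\begin{align*}
Q[\chi,f]&:=\iint|\chi(x_1)-\chi(y_1)|\,|\nb_x\bfG(x,y)|\,f(x)f(y)\,dxdy\\
&\le\int|\chi'(y_1)|\,U[f](y)\,y_2f(y)\,dy+\frac1{2\pi}\nrm{\chi''}_{L^\infty}\nrm f_{L^1}\nrm f_{L^1_*}.
\end{align*}
\end{lemma}

\begin{proof}
Taylor's formula at $y_1$ and \eqref{eq:kernel} give
\[
|\chi(x_1)-\chi(y_1)|\,|\nb_x\bfG(x,y)|\le\frac{y_2}{\pi}\Big(\frac{|\chi'(y_1)|}{|x-y|}+\frac12\nrm{\chi''}_{L^\infty}\Big).
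\]
Multiply by $f(x)f(y)$ and integrate, first in $x$.
\end{proof}

\subsection{Lamb dipoles}
For $\mu,\nu,\lambda>0$, define
\[
\mathcal K_{\mu,\nu}:=\{f\in L^2: f\ge0,\ \nrm f_{L^1_*}=\mu,\ \nrm f_{L^1}\le\nu\},\qquad\mathcal E_\lambda[f]:=E[f]-\frac1{2\lambda}\nrm f_{L^2}^2 .
\]

\begin{theorem}[{Abe--Choi \cite[Theorems 1.3 and 1.5]{AC}}]\label{thm:AC}
There is an absolute constant $M_1>0$ such that the following hold whenever $\mu\lambda^{1/2}\le M_1\nu$.
\begin{enumerate}[label=(\roman*)]
\item The maximizers of $\mathcal E_\lambda$ on $\mathcal K_{\mu,\nu}$ are exactly the $x_1$-translates of $\omg_{Lamb}^{\kpp,\mu}$, where $\kpp=C_L\lambda\mu$.
\item If $f_n\in\mathcal K_{\mu_n,\nu}$, $\mu_n\to\mu$, and $\mathcal E_\lambda[f_n]\to\max_{\mathcal K_{\mu,\nu}}\mathcal E_\lambda$, then suitable $x_1$-translates of the $f_n$ have a subsequence that converges in $L^2\cap L^1_*$.
\end{enumerate}
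\end{theorem}

We use it in the following known form (compare \cite{CJY,ACJ,AJY}).

\begin{corollary}\label{cor:var}
Let $f\in L^1_*$ be nonnegative, with $\nrm f_{L^1\cap L^\infty}\le M$. Then
\begin{equation}\label{eq:sharp}
E[f]\le C_L\nrm f_{L^2}\nrm f_{L^1_*}.
\end{equation}
Moreover, for any $\kpp,\mu,\eps>0$ there is $\sigma=\sigma(\kpp,\mu,M,\eps)>0$ such that
\begin{equation}\label{eq:near}
\big|\nrm f_{L^2}-\kpp\big|+\big|\nrm f_{L^1_*}-\mu\big|+\big|E[f]-C_L\kpp\mu\big|\le\sigma
\end{equation}
implies $\nrm{f-\omg_{Lamb}^{\kpp,\mu}(\cdot-p\bfe_1)}_{L^2\cap L^1_*}\le\eps$ for some $p\in\bbR$.
\end{corollary}

\begin{proof}
Given $\kpp,\mu>0$, take $\lambda=\kpp/(C_L\mu)$ and then $\nu\ge M$ so large that Theorem \ref{thm:AC} applies. By (i), the maximum of $\mathcal E_\lambda$ on $\mathcal K_{\mu,\nu}$ is $C_L\kpp\mu-\kpp^2/(2\lambda)$. For $f\ne0$, the choice $\kpp=\nrm f_{L^2}$, $\mu=\nrm f_{L^1_*}$ gives \eqref{eq:sharp}.

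If the second claim failed, there would be counterexamples $f_n$ with $\sigma=1/n$. By (ii), translates of a subsequence converge in $L^2\cap L^1_*$. The limit has $L^1\cap L^\infty$ norm at most $M$, so it lies in $\mathcal K_{\mu,\nu}$, and it is a maximizer by \eqref{eq:E-diff}. By (i) it is a translate of $\omg_{Lamb}^{\kpp,\mu}$, a contradiction.
\end{proof}

\section{Decomposition and Bootstrap Assumption}\label{sec:decomp}

\subsection{Assumptions and notations}
From now on, $C$ and the constants in $O(\cdot)$ depend only on $N$, $M$, and the $\bar\kpp_i,\bar\mu_i$. Let $R$ be the largest radius of the $N$ dipoles, and put $c:=\min_{1\le i\le N}(\bar V_i-\bar V_{i+1})>0$, where $\bar V_{N+1}:=0$. There are three small parameters $\eta,\eps,\dlt$, chosen in this order, and they always satisfy
\begin{equation}\label{eq:params}
0<\dlt\le\eps\le\eta\le\min\Big\{1,\frac c6,\frac{\bar\kpp_N}2\Big\},\qquad \dlt^{-1}\ge6(3R+1).
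\end{equation}
We let $\bar\bfp$ and $\omg$ be as in Theorem \ref{thm:A}, with
\[
\dlt_0:=\dlt,\qquad D_0:=\dlt^{-1}.
\]
By \eqref{eq:U}, we have $|u|\le U[\omg]\le C$ at all times. Define
\[
P_i(t):=\bar p_i+\bar V_it,\qquad\ell(t):=\dlt^{-1}+ct,\qquad s(t):=3R+\eta(1+t).
\]
Then $P_i-P_{i+1}\ge\ell\ge6s$ for $1\le i\le N-1$, and $\int_0^\infty\ell^{-2}dt=\dlt/c$. We expect the $i$-th dipole to lie in the \emph{window}
\[
I_i(t):=\{x\in\bbR^2_+:|x_1-P_i(t)|\le s(t)\}.
\]

\subsection{Decomposition into $N$ vortices}
Fix a smooth nondecreasing function $\phi$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Put $\phi_0:=0$, $\phi_N:=1$, and
\[
\phi_j(t,x_1):=\phi(z_j),\qquad z_j:=\frac{x_1-P_{j+1}(t)}{P_j(t)-P_{j+1}(t)},\qquad1\le j\le N-1 .
\]
The derivatives of $\phi_j$ are supported in the \emph{transition strip} $S_j(t):=\{1/3\le z_j\le2/3\}$, the middle third of the gap between $P_{j+1}$ and $P_j$. We decompose
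\[
\omg=\sum_{i=1}^N\omg_i,\qquad\omg_i:=\chi_i\omg,\qquad\chi_i:=\phi_i-\phi_{i-1}.
\]
The $\chi_i$ are nonnegative, sum to $1$, and satisfy
\begin{equation}\label{eq:chi}
\chi_i=1\ \text{ on }\{|x_1-P_i|\le\ell/3\},\qquad|\rd_1^2\chi_i|\le C\ell^{-2}.
\end{equation}
The window $I_i$ is at distance at least $\ell/6\ge1/(6\dlt)$ from the transition strips and from the other windows. Hence, if $\bfq\in\bbR^N$ satisfies $\supp\Lambda_i^{q_i}\subset I_i(t)$ for all $i$, then
\begin{equation}\label{eq:window}
\chi_iW_\bfq=\Lambda_i^{q_i},\qquad\text{and}\qquad U[\Lambda_i^{q_i}]\le C\dlt\ \text{ on every $S_j$ and on every $I_k$ with $k\ne i$}.
\end{equation}

We follow the quantities
\[
K_i(t):=\int\chi_i\omg^2dx\ \ge\ \nrm{\omg_i(t)}_{L^2}^2,\qquad\mu_i(t):=\nrm{\omg_i(t)}_{L^1_*},\qquad E_i(t):=E[\omg_i(t)].
\]
At $t=0$, both $\chi_i\omg_0$ and $\chi_i^{1/2}\omg_0$ are within $\dlt$ of $\Lambda_i^{\bar p_i}$ in $L^2\cap L^1_*$, by \eqref{eq:data} and \eqref{eq:chi}. Together with \eqref{eq:E-diff}, this gives
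\begin{equation}\label{eq:initial}
K_i(0)=\bar\kpp_i^2+O(\dlt),\qquad\mu_i(0)=\bar\mu_i+O(\dlt),\qquad E_i(0)=\bar V_i\bar\mu_i+O(\dlt).
\end{equation}

\subsection{Bootstrap assumption}
We measure the errors in shape and in position together, by
\[
d(t):=\min_{\bfq\in\bbR^N}\Big(\nrm{\omg(t)-W_\bfq}_{L^2}+\max_{1\le i\le N}\frac{|q_i-P_i(t)|}{1+t}\Big).
\]
The expression in parentheses is continuous in $(t,\bfq)$ and tends to infinity with $|\bfq|$, locally uniformly in $t$. So the minimum is attained and $d$ is continuous. Also $d(0)\le\dlt$. The bootstrap assumption is
\begin{equation}\label{eq:B}\tag{B}
d(t)\le\eta\qquad\text{for all }t\in[0,T].
\end{equation}
Under \eqref{eq:B}, any minimizer $\bfq=\bfq(t)$ satisfies
\begin{equation}\label{eq:q}
\nrm{\omg(t)-W_{\bfq}}_{L^2}\le\eta,\qquad|q_i-P_i(t)|\le\eta(1+t).
\end{equation}
In particular, \eqref{eq:window} applies to it.

\section{Consequences of the Bootstrap Assumption}\label{sec:conseq}

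\subsection{Enstrophy, impulse, and energy change}
The following estimate is the main step. It holds for all times and does not use \eqref{eq:B}.

\begin{proposition}\label{prop:balance}
The functions $K_i,\mu_i,E_i$ are Lipschitz, and for almost every $t\ge0$,
\begin{equation}\label{eq:K-dot}
\dot K_i=\int(D_t\chi_i)\,\omg^2\,dx,
\end{equation}
\begin{equation}\label{eq:muE-dot}
\Big|\dot\mu_i-\int(D_t\chi_i)\,x_2\omg\,dx\Big|+|\dot E_i|\le C\int\big(|D_t\chi_i|+|\rd_1\chi_i|\big)\,U[\omg]\,x_2\omg\,dx+C\ell^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\chi(x)=\chi_i(t,x_1)$ and $Q=Q[\chi_i(t,\cdot),\omg(t)]$. In the integrals defining $K_i$, $\mu_i$, and $E_i$, change each spatial variable by the flow map. The integrands become $C^1$ in $t$, because distinct trajectories never meet. Since $u$ and $D_t\chi$ are bounded, Lemma \ref{lem:kernel} shows that their time derivatives are bounded in $L^1$, uniformly in $t$. By Fubini's theorem, the three functions are Lipschitz and may be differentiated under the integral sign for almost every $t$. Changing variables back, and using the symmetry of $\bfG$, we obtain \eqref{eq:K-dot} and
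\begin{align*}
\dot\mu_i&=\int(D_t\chi)\,x_2\omg\,dx+\int\chi u_2\omg\,dx,\\
\dot E_i&=-\int(D_t\chi)\,\psi[\chi\omg]\,\omg\,dx+\iint\chi(x)\chi(y)\,u(x)\cdot\nb_x\bfG(x,y)\,\omg(x)\omg(y)\,dxdy.
\end{align*}

For the impulse, the antisymmetry of $\rd_{x_1}\bfG$ gives
\[
\Big|\int\chi u_2\omg\,dx\Big|=\frac12\Big|\iint\big(\chi(x)-\chi(y)\big)\,\rd_{x_1}\bfG(x,y)\,\omg(x)\omg(y)\,dxdy\Big|\le\frac Q2 .
\]
For the energy, we bound the first term using $|\psi[\chi\omg]|\le x_2U[\omg]$. In the second term we may replace $\chi(y)$ by $\chi(y)-\chi(x)$, because for every $x$,
\[
u(x)\cdot\int\nb_x\bfG(x,y)\,\omg(y)\,dy=-\nb^\perp\psi[\omg](x)\cdot\nb\psi[\omg](x)=0 .
\]
That term is therefore at most $\nrm u_{L^\infty}Q$ in absolute value. Finally, Lemma \ref{lem:comm} and \eqref{eq:chi} give $Q\le\int|\rd_1\chi|\,U[\omg]\,x_2\omg\,dx+C\ell^{-2}$.
\end{proof}

\subsection{Velocity on the transition strips}
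Put $a_j:=-D_t\phi_j$, so that
\[
D_t\chi_i=a_{i-1}-a_i,\qquad a_0=a_N=0 .
\]
The next lemma says that the fluid crosses each strip from right to left.

\begin{lemma}\label{lem:strip}
Assume \eqref{eq:B}, with $\eta$ small depending only on $N$, $M$, and the $\bar\kpp_i,\bar\mu_i$. Then for $t\in[0,T]$ and $1\le j\le N-1$,
\[
U[\omg]\le C\eta^{1/2}\ \text{ on }S_j(t),\qquad\text{and}\qquad0\le\rd_1\phi_j\le Ca_j\ \text{ on }\bbR^2_+.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, \eqref{eq:window}, and \eqref{eq:q}, we have on $S_j$ that
\[
|u|\le U[\omg]\le U[\omg-W_\bfq]+U[W_\bfq]\le C\eta^{1/2}+C\dlt\le C\eta^{1/2}.
\]
For small $\eta$ this is at most $\bar V_N/2$. Since $\rd_1\phi_j$ is nonnegative and vanishes outside $S_j$,
\[
a_j=\big(z_j\bar V_j+(1-z_j)\bar V_{j+1}-u_1\big)\,\rd_1\phi_j\ge\frac{\bar V_N}2\,\rd_1\phi_j.\qedhere
\]
\end{proof}

\subsection{Approximating by Lamb dipoles}

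\begin{proposition}\label{prop:pieces}
Assume \eqref{eq:B}, with $\eta$ small depending only on $N$, $M$, and the $\bar\kpp_i,\bar\mu_i$. Then for $t\in[0,T]$ and $1\le i\le N$,
\begin{equation}\label{eq:pieces}
\big|\nrm{\omg_i(t)}_{L^2}-\bar\kpp_i\big|+|\mu_i(t)-\bar\mu_i|+|E_i(t)-C_L\bar\kpp_i\bar\mu_i|\le C\dlt .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in[0,T]$. The enstrophy and impulse carried through the $j$-th strip up to time $t$ are
\[
A_j:=\int_0^t\!\!\int a_j\,\omg^2\,dxdt',\qquad B_j:=\int_0^t\!\!\int a_j\,x_2\omg\,dxdt' .
\]
These numbers are finite, vanish for $j=0$ and $j=N$, and are nonnegative by Lemma \ref{lem:strip}. The same lemma gives
\[
\big(|D_t\chi_i|+|\rd_1\chi_i|\big)\,U[\omg]\le C\eta^{1/2}(a_{i-1}+a_i).
\]
Integrating \eqref{eq:K-dot} and \eqref{eq:muE-dot} in time, and using \eqref{eq:initial} and $\int_0^\infty\ell^{-2}dt=\dlt/c$, we find
\begin{align}
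K_i(t)&=\bar\kpp_i^2+A_{i-1}-A_i+O(\dlt),\label{eq:K}\\
\mu_i(t)&=\bar\mu_i+B_{i-1}-B_i+O\big(\dlt+\eta^{1/2}(B_{i-1}+B_i)\big),\label{eq:mu}\\
E_i(t)&=\bar V_i\bar\mu_i+O\big(\dlt+\eta^{1/2}(B_{i-1}+B_i)\big).\label{eq:E}
\end{align}

We show that $A_{i-1}+B_{i-1}=O(\dlt)$ implies both \eqref{eq:pieces} for the index $i$ and $A_i+B_i=O(\dlt)$. Since $A_0=B_0=0$, the proposition follows by induction.

By \eqref{eq:K} and $A_i\ge0$, we have $\nrm{\omg_i}_{L^2}\le K_i^{1/2}\le\bar\kpp_i+C\dlt$. The sharp inequality \eqref{eq:sharp} then gives $E_i\le\bar V_i\mu_i+C\dlt$. Substituting \eqref{eq:mu} and \eqref{eq:E}, we obtain
\[
\bar V_iB_i\le C\eta^{1/2}B_i+C\dlt .
\]
For small $\eta$ the first term on the right is absorbed, so $B_i=O(\dlt)$. Now \eqref{eq:mu} and \eqref{eq:E} read $\mu_i=\bar\mu_i+O(\dlt)$ and $E_i=C_L\bar\kpp_i\bar\mu_i+O(\dlt)$. A second use of \eqref{eq:sharp} gives $\nrm{\omg_i}_{L^2}\ge\bar\kpp_i-C\dlt$, which completes \eqref{eq:pieces}. Lastly, \eqref{eq:K} gives $A_i\le\bar\kpp_i^2-\nrm{\omg_i}_{L^2}^2+C\dlt\le C\dlt$.
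\end{proof}

We now fix $\eta$ so that Lemma \ref{lem:strip} and Proposition \ref{prop:pieces} hold. Given $\eps\le\eta$, we take $\dlt$ satisfying \eqref{eq:params} and so small that the right side of \eqref{eq:pieces} is at most $\min_i\sigma(\bar\kpp_i,\bar\mu_i,M,\eps/N)$. This choice does not depend on $T$, $\bar\bfp$, or $\omg_0$. Since $0\le\omg_i\le\omg$, Corollary \ref{cor:var} provides, under \eqref{eq:B} and for each $t\in[0,T]$, numbers $p_i(t)$ with
\begin{equation}\label{eq:p}
\nrm{\omg_i(t)-\Lambda_i^{p_i(t)}}_{L^2\cap L^1_*}\le\frac\eps N,\qquad1\le i\le N.
\end{equation}
Summing over $i$ gives \eqref{eq:close} on $[0,T]$.

\section{Closing the Bootstrap Assumption}\label{sec:closing}

\subsection{The shift estimate}
No regularity of $t\mapsto p_i(t)$ is needed here.

\begin{proposition}\label{prop:shift}
Assume \eqref{eq:B}. Any $p_i(t)$ as in \eqref{eq:p} satisfy
\[
|p_i(t)-P_i(t)|\le C_1\eps^{1/2}(1+t),\qquad t\in[0,T],
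\]
where $C_1$ depends only on $N$, $M$, and the $\bar\kpp_i,\bar\mu_i$.
\end{proposition}

\begin{proof}
Write $\Lambda_i=\Lambda_i^{p_i(t)}$. We first check that $\Lambda_i$ is supported in its window. By \eqref{eq:window} and \eqref{eq:q}, we have $\nrm{\omg_i-\Lambda_i^{q_i}}_{L^2}\le\eta$, and so $\nrm{\Lambda_i-\Lambda_i^{q_i}}_{L^2}\le\eps+\eta\le\bar\kpp_i$. Two translates with disjoint supports would be at distance $\sqrt2\,\bar\kpp_i$. Hence $|p_i-q_i|\le2R$, and $\supp\Lambda_i\subset I_i(t)$ for every $i$. It follows from \eqref{eq:U}, \eqref{eq:close}, and \eqref{eq:window} that
\begin{equation}\label{eq:u-close}
|u-u[\Lambda_i]|\le U[\omg-W_{\bfp(t)}]+\sum_{k\ne i}U[\Lambda_k]\le C\eps^{1/2}+C\dlt\le C\eps^{1/2}\qquad\text{on }I_i(t).
\end{equation}

Fix $\gamma\in C_c^\infty((-2,2))$ with $\gamma(z)=z$ for $|z|\le1$, and consider the moment
\[
X(t):=\int g\,\omg^2\,dx,\qquad g(t,x):=s(t)\,\gamma\Big(\frac{x_1-P_i(t)}{s(t)}\Big).
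\]
We have $|g|\le C(1+t)$ and $|D_tg|\le C$. On $I_i(t)$, we have $g=x_1-P_i$ and $D_tg=u_1-\bar V_i$. As for \eqref{eq:K-dot}, the function $X$ is Lipschitz and $\dot X=\int(D_tg)\,\omg^2dx$.

Since $2s\le\ell/3$, we have $\omg=\omg_i$ wherever $g$ or $D_tg$ is nonzero. Moreover $\nrm{\omg_i^2-\Lambda_i^2}_{L^1}\le C\eps$ by \eqref{eq:p}. Replacing $\omg^2$ by $\Lambda_i^2$, which is even about $x_1=p_i$, we get
\begin{equation}\label{eq:X}
X(t)=\int(x_1-P_i)\,\Lambda_i^2\,dx+O\big(\eps(1+t)\big)=\bar\kpp_i^2\big(p_i(t)-P_i(t)\big)+O\big(\eps(1+t)\big).
\end{equation}
The same computation at $t=0$, with $\Lambda_i^{\bar p_i}$ in place of $\Lambda_i$, gives $X(0)=O(\dlt)$. Making the replacement in $\dot X$ and using \eqref{eq:u-close}, we get
\[
\dot X(t)=\int(u_1-\bar V_i)\,\Lambda_i^2\,dx+O(\eps)=\int\big(u_1[\Lambda_i]-\bar V_i\big)\,\Lambda_i^2\,dx+O(\eps^{1/2}).
\]
The last integral vanishes. Indeed, $\Lambda_i$ is a traveling wave, so $(u[\Lambda_i]-\bar V_i\bfe_1)\Lambda_i^2$ is a divergence-free field. It is compactly supported and vanishes on $\{x_2=0\}$, so its integral against $\nb x_1$ is zero. Thus $|X(t)|\le C\eps^{1/2}(1+t)$, and \eqref{eq:X} gives the claim.
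\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\eta$ be as fixed in \S\ref{sec:conseq}, and choose $\eps_0>0$ with $\eps_0+C_1\eps_0^{1/2}\le\eta/2$. For $0<\eps<\eps_0$, take $\dlt$ as at the end of \S\ref{sec:conseq}, and recall that $\dlt_0=\dlt$ and $D_0=\dlt^{-1}$.

If \eqref{eq:B} holds on $[0,T]$, then \eqref{eq:p} and Proposition \ref{prop:shift} give \eqref{eq:close} and \eqref{eq:shift} on $[0,T]$, with $C=C_1$. Testing the minimum that defines $d(t)$ with $\bfq=\bfp(t)$, we obtain
\[
d(t)\le\eps+C_1\eps^{1/2}\le\frac\eta2\qquad\text{for all }t\in[0,T].
\]
Since $d$ is continuous and $d(0)\le\dlt<\eta$, it never reaches the value $\eta$. So \eqref{eq:B} holds for every $T$, and \eqref{eq:close} and \eqref{eq:shift} hold for all $t\ge0$.
\end{proof}

\end{document}
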